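\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[The center problem for equations with a linear term]{Solution of the center problem for polynomial differential equations with an algebraic linear term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the centers on a segment $[a,b]$ of the equation $y'=a_0(x)y+a_1(x)y^2+\dots+a_m(x)y^{m+1}$, where $a,b$ and the coefficients of the polynomial $a_0$ are algebraic numbers, $a_0(a)\ne0$, and $a_1,\dots,a_m$ are arbitrary complex polynomials. If no $a_i$ has larger degree than $a_0$, then every center is a composition center or a center of a Bernoulli equation, and it is recognized by an explicit number of coefficients of the return map, linear in $\deg a_0$. For arbitrary degrees the same two types are the only ones up to a canonical formal change of variable.
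\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the following ``center problem'': {\it given distinct $a,b\in\C$, to find the polynomials $a_0(x),\dots,a_m(x)$ for which all small solutions of
\begin{equation}\label{eq}
\frac{dy}{dx}=a_0(x)y+a_1(x)y^2+\dots+a_m(x)y^{m+1},\qquad m\ge1,
\end{equation}
take equal values at $a$ and $b$.} In other words, one asks when the return map $\varphi:y(a)\mapsto y(b)$ is the identity. In this case \eqref{eq} is said to have a {\it center}. The problem is a model for the center-focus problem of Poincar\'e (see \cite{BRY}, \cite{Bru}, \cite{Gav}). It has a quantitative side as well: how many Taylor coefficients of $\varphi$ have to be examined in order to recognize a center?

Say that \eqref{eq} satisfies the {\it composition condition} if the primitives of all the $a_i$ are polynomials in one polynomial $U$ with $U(a)=U(b)$. Small solutions are then functions of $U$, so there is a center. Set $A(x)=\int_a^xa_0$. A second source of centers is the Bernoulli equation $y'=a_0y+a_Ny^{N+1}$. If $A(b)=0$, its return map is
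\begin{equation}\label{bern}
y\longmapsto y\,(1-Ncy^N)^{-1/N},\qquad c=\int_a^be^{NA(x)}a_N(x)\,dx,
\end{equation}
so that the single condition $c=0$ produces a center.

Most of the literature concerns the Abel equation with $m=2$ and $a_0=0$. For it the composition condition was long conjectured to be necessary, until Gin\'e, Grau, and Santallusia \cite{GGS} found a counterexample. The known descriptions which hold in all degrees concern simplified versions of the problem. The linearized version, the polynomial moment problem, was solved by Christopher \cite{Chr} for non-critical endpoints and by Pakovich and Muzychuk \cite{PM} in general, and Batenkov and Binyamini \cite{BB} bounded the number of moments needed. Pakovich \cite{Pak} described the real centers which persist when $a_2$ is multiplied by an arbitrary parameter.

Here we treat the center problem itself, with no parameter and in all degrees, for equations which do have a linear term. We assume that
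\begin{equation}\label{hyp}
a,b\in\Qb,\qquad a_0\in\Qb[x],\qquad a_0(a)\neq0,
\end{equation}
and set $d=\deg a_0$. No arithmetic or genericity condition is imposed on the nonlinear terms. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{hyp}. Let $a_1,\dots,a_m\in\C[x]$ have degree at most $d$, let $\tau$ be the transcendence degree of the field generated by their coefficients, and set $M=2m(\tau+2)$. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] equation \eqref{eq} has a center;
\item[(ii)] $\varphi(y)=y+O(y^{M+2})$;
\item[(iii)] either \eqref{eq} satisfies the composition condition, or it is a Bernoulli equation $y'=a_0y+a_Ny^{N+1}$ with $A(b)=0$ and $\int_a^be^{NA}a_N\,dx=0$.
\end{enumerate}
\end{theorem}

Note that $\tau\le m(d+1)$. Thus for the Abel equation, $m=2$, the solution $y=0$ is either a center or has multiplicity at most $8d+17$. In the second case at most $8d+17$ closed solutions lie near it after any sufficiently small perturbation. The linear growth in $d$ cannot be improved. If all the coefficients are algebraic, then $M=4m$ does not depend on $d$ at all. The conclusion of the theorem also extends to almost every complex $a_0$ with $A(b)=0$ (Corollary \ref{ae}).

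If the degrees of $a_1,\dots,a_m$ exceed $d$, the equation has to be normalized first. There is a unique formal change of variable $z=g(x,y)=y+\sum_{N\ge1}h_N(x)y^{N+1}$, $h_N\in\C[x]$, which takes \eqref{eq} to a {\it reduced} equation
\begin{equation}\label{red}
\frac{dz}{dx}=a_0(x)z+\sum_{N\ge1}r_N(x)z^{N+1},\qquad r_N\in\C[x],\quad\deg r_N<d.
\end{equation}

\begin{theorem}\label{general}
Assume \eqref{hyp}, and let $a_1,\dots,a_m\in\C[x]$ be arbitrary. Then \eqref{eq} has a center if and only if $A(b)=0$ and one of the following holds:
\begin{enumerate}
\item[(i)] equation \eqref{red} satisfies the composition condition, and $g(b,y)=g(a,y)$;
\item[(ii)] equation \eqref{red} is a Bernoulli equation, and its return map, given by \eqref{bern} with $r_N$ in place of $a_N$, takes $g(a,y)$ to $g(b,y)$.
\end{enumerate}
\end{theorem}

The case $a_0=0$ is not covered by these theorems, and the description of centers of the classical Abel equation is not achieved here. The linear term is what makes the coefficients of $\varphi$ values of $E$-functions, and the method depends on this. By a theorem of Beukers \cite{Beu}, algebraic relations between such values are preserved by a differential Galois group. We show that, outside the two exceptional cases, the orbit of the $M$-jet of the return map under this group has dimension growing linearly in $M$. Finitely many transcendental coefficients of the equation cannot compensate for this growth.

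The paper has three further sections. In the second one we construct the reduced equation and collect facts about the branches of $A^{-1}$ which come from the theory of the moment problem. In the third one we study the Galois group of the integrals $\int e^{NsA}x^{l}dx$ as functions of $s$. In the fourth one we pass to iterated integrals and prove the theorems.

\section{Preliminaries}

We have $\varphi'(0)=e^{A(b)}$, and $A(b)$ is algebraic. By the Hermite--Lindemann theorem, $\varphi'(0)=1$ implies $A(b)=0$. So {\it in the rest of the paper we assume \eqref{hyp} and $A(a)=A(b)=0$.} Set $n=d+1=\deg A$. Then $n\ge2$.

\subsection{The reduced equation}
Let $\Omega$ be the space of complex polynomials of degree less than $d$. For $\lambda\ne0$ the operator $d_\lambda E=E'+\lambda A'E$ raises degrees exactly by $d$. Hence
\begin{equation}\label{div}
\C[x]=\Omega\oplus d_\lambda\C[x],
\end{equation}
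and $d_\lambda$ is injective. If $\lambda=Ns$, where $s$ is a variable, the same division can be performed over $\Qb[s,s^{-1}]$.

The change $z=g(x,y)$ takes \eqref{eq} to \eqref{red} if and only if, for each $N$, the polynomial $d_Nh_N-r_N$ equals a certain expression in the $a_i$ and in $h_j,r_j$ with $j<N$. By \eqref{div} this determines $h_N$ and $r_N$ uniquely. Their coefficients lie in the field generated by the coefficients of \eqref{eq}. Equation \eqref{red} has a formal return map $\psi(z)=z+\sum_{N\ge1} c_Nz^{N+1}$, and
\begin{equation}\label{conj}
\psi(g(a,y))=g(b,\varphi(y)).
\end{equation}

\subsection{Branches of $A^{-1}$}
Let $x_1(w),\dots,x_n(w)$ be the branches of $A^{-1}(w)$, and let $\Gamma$ be the monodromy group of $A$. Since $\Gamma$ contains an $n$-cycle, its permutation representation on $\C^n$ is a sum of pairwise non-isomorphic irreducible representations $\rho$.

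For $V\in\C(x)$ apply the projector onto $\rho$ to the vector $(V(x_1),\dots,V(x_n))$. The projector commutes with $\Gamma$, so the result is the vector of branches of some $V_\rho\in\C(x)$. If $V$ is a polynomial, then by comparison of growth $V_\rho$ is a polynomial of degree at most $\deg V$. The map $V\mapsto V_\rho$ is $\C(A)$-linear and commutes with $d/dA$. We obtain a decomposition into $\C[A]$-modules
$$\C[x]=\C[A]\oplus\bigoplus_\rho B_\rho,$$
where from now on $\rho$ runs over the non-trivial constituents. The differential module $\C(A)B_\rho$ over $\C(A)$ is irreducible, since its monodromy is. The sum of the branches of any $V\in B_\rho$ is zero. For $V\in B_\rho$ denote by $JV$ the unique element of $B_\rho$ with $(JV)'=VA'$.

For $V\in\C[x]$ let $V_a(w)$ be the arithmetic mean of $V(x_i(w))$ over the branches which tend to $a$ as $w\to0$, and define $V_b(w)$ similarly (cf.\ \cite[Proposition 2.4]{PM}). These germs are holomorphic at $0$, where they take the values $V(a)$ and $V(b)$. Since $A'(a)\ne0$, only one branch, say $x_1$, tends to $a$. The next lemma is a form of Christopher's argument (\cite{Chr}, see also \cite{PRY}).

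\begin{lemma}\label{U}
If $V_a$ is constant, then $V$ is constant. Furthermore, there is a polynomial $U$ with $A\in\C[U]$ and $U(a)=U(b)$ such that $V\in\C[U]$ whenever $V_a-V_b$ is constant.
\end{lemma}

\begin{proof}
The first claim holds because $V_a=V(x_1)$. Fix a branch $x_j$ tending to $b$. The rational functions $R$ with $R(x_1)=R(x_j)$ form a field containing $A$. By the L\"uroth theorem this field is generated by a polynomial $U$, and its polynomial elements lie in $\C[U]$. Letting $w\to0$ we get $U(a)=U(b)$.

The function $V_a-V_b$ is a combination of the $V(x_i)$ whose coefficients sum to zero, so its average over $\Gamma$ vanishes. Hence if it is constant, it is zero. Take a $\Gamma$-invariant Hermitian norm on the span of the functions $V(x_i)$. They all have the same norm, and $V(x_1)$ is the mean of several of them, including $V(x_j)$. By strict convexity $V(x_1)=V(x_j)$.
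\end{proof}

We fix this $U$ and set $\Omega_U=\Omega\cap\C[U]U'$. Division with respect to the variable $U$ gives
\begin{equation}\label{divU}
\C[U]U'=\Omega_U\oplus d_\lambda\C[U].
\end{equation}

\section{The Galois group of exponential integrals}

\subsection{The module $\cH$}
Consider the differential module over $\C(s)$
$$\cH=\C(s)[x]\big/d_s\C(s)[x],\qquad\nabla[r]=[\partial_sr+Ar].$$
It has the basis $[x^{l-1}]$, $1\le l\le d$, and is singular only at $0$ and $\infty$. We use the following classical facts (see \cite{Katz} and \cite[\S5]{FJ}). The solutions of $\cH$ are the integrals $\int e^{sA}r\,dx$ over combinations of paths joining the $n$ sectors at infinity in which $e^{sA}$ decays. The point $s=0$ is a regular singularity. Its monodromy permutes the sectors cyclically, and so has each $n$th root of unity other than $1$ as a simple eigenvalue. At infinity the saddle point method gives a basis of formal solutions of the form
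\begin{equation}\label{formal}
e^{sA(c)}s^{-j/k_c}\cdot(\text{a vector with entries in }\C((1/s))),\qquad0<j<k_c,
\end{equation}
where $c$ runs over the critical points of $A$ and $k_c$ is the local degree of $A$ at $c$. In particular, {\it $\cH$ has no non-zero solution with values in $\C((1/s))$.}

Let $\cH_\rho$ be the $\C(s)$-span of the classes $[V']$, $V\in B_\rho$. Denote by $\cH_{\rho,N}$ its pull-back under $s\mapsto Ns$, $N\ge1$.

\begin{proposition}\label{irr}
We have $\cH=\bigoplus_\rho\cH_\rho$. Each $\cH_\rho$ is an irreducible submodule, spanned by the classes $[V']$ with $V\in B_\rho$ and $\deg V<n$. The modules $\cH_{\rho,N}$ are pairwise non-isomorphic.
\end{proposition}

\begin{proof}
For $V\in B_\rho$ we have
\begin{equation}\label{JA}
[(JV)']=-s^{-1}[V'],\qquad \nabla[V']=[AV']=[(AV-JV)'],
\end{equation}
so $\cH_\rho$ is a submodule. Write $V'=EA'+R'$ with $\deg R<n$. Projecting the equality $dV/dA=E+dR/dA$, we may take $E,R\in B_\rho$. Then $[V']=[R']-s^{-1}[E']$ and $\deg E<\deg V$. By induction $\cH_\rho$ is spanned as claimed. Since $\Omega$ is the direct sum of the spaces $\{V':V\in B_\rho,\ \deg V<n\}$, the module $\cH$ is the direct sum of the $\cH_\rho$.

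Let $\mathcal N\ne0$ be a submodule of $\cH_\rho$ and set $B=\{V\in B_\rho:[V']\in\mathcal N\}$. By \eqref{JA}, $B$ is stable under $J$ and under multiplication by $A$. Also $B\ne0$, since any combination of classes $[V']$ with coefficients in $\C[s^{-1}]$ is again such a class. The $\C(A)$-spans $W_k$ of $J^kB$ are non-zero and decrease, so they stabilize. As $d/dA$ maps $W_{k+1}$ into $W_k$, their limit is a non-zero differential submodule of $\C(A)B_\rho$, and hence is the whole of it. Thus $B$ has full rank in $B_\rho$ over $\C[A]$, and $\dim_\C B_\rho/B<\infty$. So some non-zero polynomial in $J$ maps $B_\rho$ into $B$, and \eqref{JA} gives $\mathcal N=\cH_\rho$.

Suppose that $\cH_{\rho,N}\cong\cH_{\rho',N'}$. The monodromy at zero shows that $\rho=\rho'$. Let $\Sigma$ be the set of exponents $A(c)$ occurring in the formal solutions of $\cH_\rho$. Then $N\Sigma=N'\Sigma$, so $N\ne N'$ would imply $\Sigma=\{0\}$. In that case $\cH_\rho$ has only the regular singularities $0,\infty$ and, being irreducible, has rank one. Let $V$ span the elements of $B_\rho$ of degree less than $n$. The division above, applied to $AV-JV$, gives $AV'=\gamma VA'+wV'$ with $w\in\C$ and $\gamma=(\deg V)/n\in(0,1)$. Then $\nabla[V']=(w-\gamma/s)[V']$, so $w=0$ and $V$ is a constant multiple of $A^\gamma$. This is impossible, because $a$ is a simple zero of $A$.
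\end{proof}

\subsection{The contribution of the endpoints}
Fix $M\ge1$. For $1\le N\le M$ let $L_N$ be a complex vector space with basis $X_{N,1},\dots,X_{N,d}$, and set $L=\bigoplus_N L_N$. We regard $r=\sum_l\gamma_lx^{l-1}\in\Omega$ as the linear form on $L_N$ with $r(X_{N,l})=\gamma_l$. Using \eqref{div}, write
\begin{equation}\label{mE}
NAx^{l-1}=\sum_k m^N_{lk}(s)x^{k-1}+d_{Ns}E_{N,l}(x,s).
\end{equation}
Let $\mathbf m(s)$ be the operator on $L$ with diagonal blocks $(m^N_{lk})$, and set $\mathbf E(x,s)=\sum E_{N,l}X_{N,l}$. Consider the system
\begin{equation}\label{first}
Y_0'=\mathbf mY_0,\qquad I_a'=\mathbf mI_a-\mathbf E(a,s),\qquad I_b'=\mathbf mI_b-\mathbf E(b,s),
\end{equation}
with $Y_0(1)=1\in GL(L)$ and $I_a(1)=I_b(1)=0\in L$.

Let $G_0\subset GL(L)$ be the Galois group of $Y_0$ over $\C(s)$. Evaluation at $s=1$ identifies the solution space of $\bigoplus_\rho\cH_{\rho,N}$ with $L_N$. By Proposition \ref{irr}, $G_0$ is reductive. The elements of the Galois group of \eqref{first} which fix $Y_0$ act by
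$$I_a\mapsto I_a+Y_0u,\qquad I_b\mapsto I_b+Y_0v.$$
The pairs $(u,v)$ obtained in this way form a $G_0$-invariant subspace $\fk\subset L\oplus L$. To study it we follow the usual Kummer theory of inhomogeneous equations (cf.\ \cite{BS}, \cite{Ber}).

\begin{proposition}\label{kummer}
We have $\fk=\bigoplus_N\fk_N$ with $\fk_N\subset L_N\oplus L_N$. If $r\in\Omega$ is non-zero, then the linear form $r(u)$ is non-zero on $\fk_N$. If $r\in\Omega\setminus\Omega_U$, then $r(u-v)$ is also non-zero on $\fk_N$.
\end{proposition}

\begin{proof}
The first claim holds because different $L_N$ have no common constituents. Write $r=P'$. In view of Lemma \ref{U}, it is enough to show that if $r(\lambda u+\mu v)=0$ on $\fk_N$ for some $\lambda,\mu\in\C$, then $\lambda P_a+\mu P_b$ is constant.

The vectors $\lambda u+\mu v$, $(u,v)\in\fk_N$, form a $G_0$-submodule of $L_N$. By Proposition \ref{irr}, there is a set $S$ of constituents such that this submodule is the common kernel of the forms $V'$ with $V\in B_\rho$, $\deg V<n$, $\rho\in S$. So $P$ is a constant plus a sum of such $V$. We show that $\lambda V_a+\mu V_b=0$ for each of them.

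Fix $\rho\in S$. By \eqref{mE}, a solution of
\begin{equation}\label{inh}
I'=\mathbf mI-\lambda\mathbf E(a,s)-\mu\mathbf E(b,s)
\end{equation}
in the $N$th block is the same as a $\C(s)$-linear functional $I$ on $\C(s)[x]$ such that
\begin{equation}\label{func}
I(d_{Ns}E)=-\lambda E(a)-\mu E(b),\qquad \partial_sI(E)=I(NAE)\qquad\text{for }E\in\C[x].
\end{equation}
The values $I(V')$, for $V\in B_\rho$ of degree less than $n$, satisfy a subsystem of \eqref{inh} with homogeneous part $\cH_{\rho,N}$. For $I=\lambda I_a+\mu I_b$ these values are fixed by $\fk$, and so lie in the field generated by $Y_0$. The map $\sigma\mapsto\sigma I-I$ is then an algebraic cocycle of $G_0$ with values in the solutions of $\cH_{\rho,N}$. It is a coboundary, since $G_0$ is reductive. Therefore the subsystem has a solution in $\C(s)$.

We can also write down a formal solution. For any $V\in\C[x]$ expand $\lambda V_a+\mu V_b=\sum_{k\ge0}v_kw^k$ and set
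$$\hat I(V')=\sum_{k\ge1}k!\,v_k(-Ns)^{-k}.$$
Then $\hat I(VA')=\sum_{k\ge0}k!\,v_k(-Ns)^{-k-1}$ and $\hat I(AV')=\sum_{k\ge1}k\cdot k!\,v_k(-Ns)^{-k-1}$, which gives \eqref{func}. Since $\cH_{\rho,N}$ has no non-zero solution in $\C((1/s))$, the rational solution of the subsystem coincides with $\hat I$.

Hence for $V\in B_\rho$ of degree less than $n$ the series $\hat I(V')$ converges for large $s$, and so $\lambda V_a+\mu V_b$ is an entire function. Being single-valued, this combination of the branches $V(x_i)$ equals its average over $\Gamma$. The average is a multiple of $\sum_iV(x_i)=0$.
\end{proof}

\section{Iterated integrals and the return map}

\subsection{The differential system for iterated integrals}
Let $\cT$ be the free associative algebra on the letters $X_{N,l}$, where $X_{N,l}$ has {\it weight} $N$, modulo the words of weight greater than $M$. Let $\fL\subset\cT$ be the Lie algebra generated by the letters. Both are finite dimensional, and graded by weight and by {\it length}. Set
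$$\omega_N=\sum_lx^{l-1}X_{N,l},\qquad\omega=\sum_Ne^{NsA}\omega_N.$$
Let $\Phi(x,s)\in\exp\fL$ be the solution of $\partial_x\Phi=\Phi\omega$ with $\Phi(a,s)=1$, and write $\Phi(s)=\Phi(b,s)$. The coordinates of $\Phi(s)$ are $1$ and Chen's iterated integrals \cite{Chen}
\begin{equation}\label{iter}
\int_{a<t_1<\dots<t_k<b}e^{s(N_1A(t_1)+\dots+N_kA(t_k))}\,t_1^{l_1-1}\cdots t_k^{l_k-1}\,dt_1\cdots dt_k,
\end{equation}
where the points are ordered along $[a,b]$. Finally, let $\fa$ be the ideal of $\fL$ generated by the vectors of $L_1,\dots,L_M$ on which all the forms $r\in\Omega_U$ vanish. It is graded by weight and by length.

The following lemma is an explicit form of the Gauss--Manin connection on iterated integrals.

\begin{lemma}\label{GM}
There are a weight-preserving derivation $\delta$ of $\fL$ and elements $\theta_a,\theta_b\in\fL$, all depending on $s$ with coefficients in $\Qb[s,s^{-1}]$, such that
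\begin{equation}\label{sys}
\Phi'(s)=-\delta\Phi(s)-\theta_a\Phi(s)+\Phi(s)\theta_b.
\end{equation}
Modulo $[\fL,\fL]$ they are equal to $-\mathbf m$, $\mathbf E(a,s)$, $\mathbf E(b,s)$. Furthermore, $\delta\fa\subset\fa$, $\theta_a-\theta_b\in\fa$, and $\Phi(s)\in\exp\fa$.
\end{lemma}

\begin{proof}
We look for $\delta$ and $\theta=\sum_Ne^{NsA}\theta_N$, with $\theta_N$ of weight $N$ and polynomial in $x$, such that $(\partial_s+\delta)\omega=\partial_x\theta+[\omega,\theta]$. In weight $N$ this reads
\begin{equation}\label{rec}
-\sum_lx^{l-1}\delta X_{N,l}+d_{Ns}\theta_N=NA\omega_N-\sum_{i+j=N}[\omega_i,\theta_j].
\end{equation}
By \eqref{div} these equations determine $\delta X_{N,l}$ and $\theta_N$ recursively. Modulo $[\fL,\fL]$ they reduce to \eqref{mE}.

The function $\Psi=(\partial_s+\delta)\Phi(x,s)-\Phi(x,s)\theta$ satisfies $\partial_x\Psi=\Psi\omega$ and $\Psi(a)=-\theta(a)$. Hence $\Psi=-\theta(a)\Phi(x,s)$. At $x=b$ we obtain \eqref{sys} with $\theta_a=\theta(a)$ and $\theta_b=\theta(b)$. These contain no exponentials, since $A(a)=A(b)=0$.

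Modulo $\fa$, the coefficients of $\omega_N$ lie in $\Omega_U$. Suppose that modulo $\fa$ the $\theta_j$ with $j<N$ are polynomials in $U$. Then modulo $\fa$ the right side of \eqref{rec} has coefficients in $\C[U]U'$. By \eqref{divU} and the uniqueness in \eqref{div}, modulo $\fa$ the element $\theta_N$ is a polynomial in $U$, and $\sum_l x^{l-1}\delta X_{N,l}$ has coefficients in $\Omega_U$. The first fact gives $\theta_a-\theta_b\in\fa$. The second says that $\delta$ maps the generators of $\fa$ into $\fa$. Lastly, modulo $\fa$ the function $\Phi(x,s)$ is an entire function of $U(x)$, so it equals $1$ at $x=b$.
\end{proof}

Let $\mathbf S$ be the algebraic group of triples $(\gamma,Z_1,Z_2)$ in $\operatorname{Aut}\fL\ltimes(\exp\fL\times\exp\fL)$ such that $\gamma$ preserves the weight and $\fa$, and $Z_1\equiv Z_2$ modulo $\exp\fa$. It acts on $\cT$ by $Z\mapsto Z_1\gamma(Z)Z_2^{-1}$. Its Lie algebra consists of the triples $\eta=(D,u,v)$, where $D$ is a weight-preserving derivation, $D\fa\subset\fa$, and $u-v\in\fa$. We have $\eta Z=DZ+uZ-Zv$ and
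\begin{equation}\label{br}
[(D',u',v'),(D,u,v)]=\bigl([D',D],\ D'u-Du'+[u',u],\ D'v-Dv'+[v',v]\bigr).
\end{equation}

Let $Y(s)\in\mathbf S$ be the solution of $Y'=-(\delta,\theta_a,\theta_b)Y$ with $Y(1)=1$. Then $\Phi(s)=Y(s)\Phi(1)$. The Galois group $G$ of $Y$ over $\C(s)$ is an algebraic subgroup of $\mathbf S$, acting by $Y\mapsto Y\sigma$ (see \cite[Chapter 1]{PS}). Let $\fg$ be its Lie algebra. Modulo $[\fL,\fL]$ the solution $Y$ becomes $(Y_0,I_a,I_b)$, so $G$ maps onto the Galois group of \eqref{first}. Passing to Lie algebras, we obtain the following statement.

\begin{lemma}\label{lift}
Every pair in $\fk$ is the part of length one of $(u,v)$ for some $(D,u,v)\in\fg$ with $D\fL\subset[\fL,\fL]$. \qed
\end{lemma}

\subsection{Relations between the coefficients of the return map}
Take any reduced equation \eqref{red} with complex coefficients. Let $e_N=z^{N+1}\partial_z$, so that $[e_i,e_j]=(j-i)e_{i+j}$. Define a representation $\pi$ of $\cT$ on $z\C[z]/(z^{M+2})$ by
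$$\pi(u)=r_N(u)\,e_N,\qquad u\in L_N.$$
After $z$ is replaced by $e^Az$, which does not affect the values at $a$ and $b$, equation \eqref{red} is given by the vector field $\pi(\omega)$ at $s=1$. Therefore
\begin{equation}\label{ret}
\psi(z)\equiv\pi(\Phi(1))z\pmod{z^{M+2}}
\end{equation}
(cf.\ \cite{Bru}). Denote by $F_M$ the field generated over $\Qb$ by the coefficients of $r_1,\dots,r_M$ and by the coefficients $c_1,\dots,c_M$ of $\psi$.

We use Beukers' refinement of the Siegel--Shidlovskii theorem.

\begin{theorem}[\cite{Beu}]\label{beu}
Let $f_1,\dots,f_k$ be $E$-functions which satisfy a first order linear system with coefficients in $\Qb(s)$, and let $\xi\ne0$ be an algebraic number which is not a pole of these coefficients. Then every homogeneous polynomial relation over $\Qb$ between $f_1(\xi),\dots,f_k(\xi)$ is the specialization at $s=\xi$ of a homogeneous polynomial relation over $\Qb[s]$ between $f_1(s),\dots,f_k(s)$.
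\end{theorem}

\begin{proposition}\label{rank}
The rank of the linear map $\eta\mapsto\pi(\eta\,\Phi(1))z$ on $\fg$ does not exceed the transcendence degree of $F_M$.
\end{proposition}

\begin{proof}
The coefficient of $s^j/j!$ in \eqref{iter} is the integral, over a simplex with algebraic vertices, of a fixed polynomial times the $j$th power of another one. These numbers lie in one number field, and their conjugates are bounded by $C^{j+1}$. The first $j$ of them have the common denominator $C^{j+1}\operatorname{lcm}(1,\dots,C(j+1))^k$, for a suitable integer $C$. So, by \eqref{sys}, the coordinates of $\Phi(s)$ are $E$-functions to which Theorem \ref{beu} applies with $\xi=1$. Homogeneity is no restriction, because one coordinate is $1$.

Suppose that a polynomial $R$ over $\Qb$ vanishes at $\Phi(1)$. Lift it to a relation $\tilde R(s,Y(s)\Phi(1))=0$, apply $\sigma\in G$, and set $s=1$. We get $R(\sigma\Phi(1))=0$. Hence for $\eta\in\fg$ the vector $\eta\,\Phi(1)$ is annihilated by the differentials at $\Phi(1)$ of all such $R$. It follows that there is a $\Qb$-derivation $\Delta_\eta$ of the field $\C$ which takes the coordinates of $\Phi(1)$ to those of $\eta\,\Phi(1)$. Choosing $\Delta_\eta$ on a basis of $\fg$, we may assume that it is $\C$-linear in $\eta$.

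If $\Delta_\eta$ vanishes on $F_M$, then applying it to \eqref{ret} gives $\pi(\eta\,\Phi(1))z=0$. It remains to recall that the dimension of the space of $\Qb$-derivations $F_M\to\C$ is the transcendence degree of $F_M$.
\end{proof}

Suppose now that at least two of the $r_N$ are non-zero, and that not all $r_N$ lie in $\Omega_U$. Let $p$ be the least index with $r_p\ne0$. If $r_p\in\Omega_U$, let $q$ be the least index with $r_q\notin\Omega_U$. If $r_p\notin\Omega_U$, let $q$ be the least index greater than $p$ with $r_q\neq0$. In both cases $p<q$.

\begin{theorem}\label{trans}
Under these assumptions the transcendence degree of $F_M$ is at least $\lfloor (M-q)/(2p)\rfloor$.
\end{theorem}

\begin{proof}
We may assume that $M\ge q$. First observe that
\begin{equation}\label{low}
\pi\ \text{kills the part of $\fa$ of length $j\ge2$ and weight less than }q+(j-1)p.
\end{equation}
Indeed, $\fa$ is spanned by Lie monomials in vectors of $L_1,\dots,L_M$, at least one of which is annihilated by $\Omega_U$. If $\pi$ does not kill such a monomial, then all its entries have weight at least $p$. Moreover, one of them has weight at least $q$. If $r_p\in\Omega_U$, this is the entry annihilated by $\Omega_U$. If $r_p\notin\Omega_U$, then otherwise all the entries would be mapped to multiples of $e_p$, which commute.

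By Proposition \ref{kummer} there are $(u^p,v^p)\in\fk_p$ and $(u^q,v^q)\in\fk_q$ with
$$\pi(u^p)=e_p,\qquad\pi(v^p)=\alpha e_p,\qquad\pi(u^q)=e_q,\qquad\pi(v^q)=\beta e_q.$$
Since one of $r_p,r_q$ is not in $\Omega_U$, the same proposition allows us to choose them so that $(\alpha,\beta)\ne(1,1)$. Lift these pairs by Lemma \ref{lift} to $\eta'=(D',u',v')$ and $\eta_0=(D_0,u_0,v_0)$ respectively, and set
$$\eta_k=(\ad\eta')^k\eta_0=(D_k,u_k,v_k)\in\fg.$$
By \eqref{br}, $D_k$ raises length at least by $k+1$, and $u_k,v_k$ have no terms of length at most $k$. Let $\bar u_k,\bar v_k$ be their parts of length $k+1$. Modulo longer terms,
$$\bar u_k\equiv[u^p,\bar u_{k-1}]+D'\bar u_{k-1}-D_{k-1}u^p.$$
The first summand raises the weight by $p$, whereas the derivations preserve it. Hence, by induction,
\begin{equation}\label{top}
\bar u_k=(\ad u^p)^ku^q+(\text{terms of weight less than }q+kp),
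\end{equation}
and similarly for $\bar v_k$.

Write $\Phi=\Phi(1)$, and for $k\ge1$ consider
$$T_k=(\eta_k\Phi)\Phi^{-1}=(D_k\Phi)\Phi^{-1}+u_k-\Phi v_k\Phi^{-1}.$$
Since $\Phi\in\exp\fa$, $D_k\fa\subset\fa$, and $u_k-v_k\in\fa$, we have $T_k\in\fa$. Furthermore, $T_k$ equals $\bar u_k-\bar v_k$ plus terms of length at least $k+2$. By \eqref{low}, these longer terms contribute to $\pi(T_k)$ only in weights greater than $q+kp$, and the terms of $\bar u_k-\bar v_k$ of weight less than $q+kp$ do not contribute at all. So \eqref{top} gives
$$\pi(T_k)=(1-\alpha^k\beta)\prod_{i=0}^{k-1}\bigl(q+(i-1)p\bigr)\,e_{q+kp}+(\text{terms of higher weight}).$$
The product is non-zero because $q>p$. Therefore, if $\alpha^k\beta\ne1$ and $q+kp\le M$, the element $\pi(\eta_k\Phi)z=\pi(T_k)\psi$ has order exactly $q+kp+1$ in $z$. Elements of different orders are linearly independent.

Finally, the equality $\alpha^k\beta=1$ cannot hold for two consecutive $k$, as this would give $\alpha=\beta=1$. Thus the rank in Proposition \ref{rank} is at least $\lfloor(M-q)/(2p)\rfloor$.
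\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that \eqref{eq} has a center. By \eqref{conj}, all the fields $F_M$ lie in the field generated over $\Qb$ by the coefficients of \eqref{eq}, so their transcendence degrees are bounded. By Theorem \ref{trans}, either all $r_N$ lie in $\Omega_U$, or at most one of them is non-zero. In the first case \eqref{red} satisfies the composition condition and $\psi(z)=z$. In the second case \eqref{red} is a Bernoulli equation. In both cases \eqref{conj} shows that $\varphi$ is the identity exactly when the stated condition on $g$ holds. This also proves the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the implication (ii)$\Rightarrow$(iii) needs a proof. Write $a_i=\gamma_ia_0+\tilde a_i$ with $\gamma_i\in\C$ and $\tilde a_i\in\Omega$, and set $f(y)=y+\sum_{i=1}^m\gamma_iy^{i+1}$. Let $g(y)=y+\cdots$ be the series with $g'f=g$. The change $z=g(y)$ gives
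$$z'=a_0z+g'(y)\sum_{i=1}^m\tilde a_iy^{i+1},$$
which is the reduced equation. Hence $r_N$ is $\tilde a_N$ plus a linear combination of the $\tilde a_i$ with $i<N$, where $\tilde a_i=0$ for $i>m$. So for every $N$ the polynomials $r_1,\dots,r_N$ and $\tilde a_1,\dots,\tilde a_N$ have the same span. By (ii) and \eqref{conj} we have $c_1=\dots=c_M=0$, so the transcendence degree of $F_M$ is at most $\tau$.

If all $r_N$ lie in $\Omega_U$, then so do the $\tilde a_i$, and \eqref{eq} satisfies the composition condition. Assume that this is not the case. Then the least index $p$ with $r_p\ne0$ is at most $m$.

If $r_p$ is the only non-zero polynomial among $r_1,\dots,r_m$, then \eqref{eq} has the form
\begin{equation}\label{fh}
y'=a_0(x)f(y)+r_p(x)h(y),
\end{equation}
where $h=y^{p+1}+\cdots$ is a polynomial of degree at most $m+1$. In the coordinate $z$ the fields $f\partial_y$ and $h\partial_y$ become $z\partial_z$ and $\sum_N\kappa_Ne_N$, where $r_N=\kappa_Nr_p$. Taking the bracket, we get
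\begin{equation}\label{wr}
(fh'-f'h-ph)\,\partial_y=\sum_{N>p}(N-p)\kappa_Ne_N.
\end{equation}

Suppose that at least two of the $r_N$, $N\ge1$, are non-zero. We claim that the index $q$ of Theorem \ref{trans} is at most $2m$. Indeed, $q>m$ is possible only if $r_p\notin\Omega_U$ and \eqref{fh} holds. In that case $fh'-f'h-ph$ has order $q+1$ at zero by \eqref{wr}, while its degree is at most $2m+1$. Now Theorem \ref{trans} gives
$$\tau\ge\left\lfloor\frac{M-q}{2p}\right\rfloor\ge\frac{2m(\tau+2)-2m}{2m}=\tau+1,$$
a contradiction.

So $r_p$ is the only non-zero $r_N$, and \eqref{fh} holds with $fh'-f'h=ph$. If $f=y$, then $h=y^{p+1}$. Let $\deg f=k\ge2$. The function $R=h/f=y^p+\cdots$ satisfies $R'/R=p/f$. Hence $f$ has $k$ simple roots, and they are the finite zeros and poles of $R$. The poles are simple, because $fR$ is a polynomial. At infinity $R$ takes a finite non-zero value, with multiplicity $k-1$. Thus $R$ has at least $k-1$ poles. It follows that $0$ is its only zero, that $\deg R=p=k-1$, and that $1/R=y^{-p}+\gamma$ for some $\gamma\in\C$. This gives $f=y+\gamma y^{p+1}$ and $h=y^{p+1}$.

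In both cases \eqref{eq} is the Bernoulli equation $y'=a_0y+a_py^{p+1}$. Since $p\le M$, condition (ii) and \eqref{bern} imply that $\int_a^be^{pA}a_p\,dx=0$.
\end{proof}

\begin{corollary}\label{ae}
Let $a=0$, $b=1$, $d\ge1$, and let $\mathcal A$ be the manifold of complex polynomials $a_0$ of degree $d$ with $\int_0^1a_0=0$ and $a_0(0)\ne0$. For all $a_0\in\mathcal A$ outside a set of measure zero, conditions (i)--(iii) of Theorem \ref{main} with $M=2m(m(d+1)+2)$ are equivalent for all $a_1,\dots,a_m\in\C[x]$ of degree at most $d$.
\end{corollary}

\begin{proof}
The equations with $a_0\in\mathcal A$ which satisfy (ii) form an analytic set. Condition (iii) is closed, since a monic right compositional factor of $A$ of given degree, vanishing at $0$, is a continuous function of the leading coefficients of $A$. So the equations satisfying (ii) but not (iii) form a countable union of complex manifolds. By Theorem \ref{main}, their projection to $\mathcal A$ misses the dense set of algebraic points. It is therefore nowhere a submersion, and Sard's theorem applies.
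\end{proof}

\noindent{\bf Remark.} The number of conditions in Theorem \ref{main} has to grow linearly with $d$. Let $m=2$ and $a_1,a_2\in\Omega$. In this space of dimension $2d$ the centers lie in finitely many subspaces of dimension at most $d$, by (iii). On the other hand, the equations $c_1=\dots=c_{d-1}=0$ define a set of dimension at least $d+1$.

Notice also that the change of variable in Theorem \ref{general} cannot be omitted. On $[-1,1]$ consider
$$y'=2xy+(R'+2xR)(y^2+Ry^3),\qquad R=x^3-x.$$
If $k(z)=z+\cdots$ satisfies $(z+z^2+z^3)k'=k$, then $g=k(Ry)/R$ takes this equation to $z'=2xz$. Since $g(\pm1,y)=y$, there is a center. However, the equation is not a Bernoulli equation, and it does not satisfy the composition condition, because the primitive of $R'+2xR$ is not even. It would be interesting to know whether every polynomial equation whose reduced form is a Bernoulli equation has a Liouvillian first integral, and whether the condition $a_0(a)\neq0$ can be removed. Without this condition the sums of reducible solutions described in \cite{PM} enter, and Lemma \ref{U} fails.

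\begin{thebibliography}{99}

\bibitem{BB} D. Batenkov, G. Binyamini, {\it Uniform upper bounds for the cyclicity of the zero solution of the Abel differential equation}, J. Differential Equations 259 (2015); arXiv:1504.02208.

\bibitem{BS} P. Berman, M. Singer, {\it Calculating the Galois group of $L_1(L_2(y))=0$, $L_1,L_2$ completely reducible operators}, J. Pure Appl. Algebra 139 (1999).

\bibitem{Ber} D. Bertrand, {\it Unipotent radicals of differential Galois groups}, Math. Ann. 321 (2001).

\bibitem{Beu} F. Beukers, {\it A refined version of the Siegel--Shidlovskii theorem}, Ann. of Math. 163 (2006); arXiv:math/0405549.

\bibitem{BRY} M. Briskin, N. Roytvarf, Y. Yomdin, {\it Center conditions at infinity for Abel differential equations}, Ann. of Math. 172 (2010).

\bibitem{Bru} A. Brudnyi, {\it On the center problem for ordinary differential equations}, Amer. J. Math. 128 (2006); arXiv:math/0301339.

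\bibitem{Chen} K.-T. Chen, {\it Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977).

\bibitem{Chr} C. Christopher, {\it Abel equations: composition conjectures and the model problem}, Bull. London Math. Soc. 32 (2000).

\bibitem{FJ} J. Fres\'an, P. Jossen, {\it A non-hypergeometric $E$-function}, Ann. of Math. 194 (2021); arXiv:2012.11005.

\bibitem{Gav} L. Gavrilov, {\it Two lectures on the center-focus problem for the equation $\frac{dy}{dx}+\sum_{i=1}^na_i(x)y^i=0$, $0\le x\le1$, where $a_i$ are polynomials}, arXiv:1811.10506.

\bibitem{GGS} J. Gin\'e, M. Grau, X. Santallusia, {\it A counterexample to the composition condition conjecture for polynomial Abel differential equations}, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1705.07731.

\bibitem{Katz} N. Katz, {\it Exponential Sums and Differential Equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem{Pak} F. Pakovich, {\it Solution of the parametric center problem for the Abel differential equation}, J. Eur. Math. Soc. 19 (2017); arXiv:1407.0150.

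\bibitem{PM} F. Pakovich, M. Muzychuk, {\it Solution of the polynomial moment problem}, Proc. London Math. Soc. 99 (2009); arXiv:0710.4085.

\bibitem{PRY} F. Pakovich, N. Roytvarf, Y. Yomdin, {\it Cauchy-type integrals of algebraic functions}, Israel J. Math. 144 (2004); arXiv:math/0312353.

\bibitem{PS} M. van der Put, M. Singer, {\it Galois Theory of Linear Differential Equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

\end{thebibliography}

\end{document}
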